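\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Real}{Re}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\title{Classical Simulation of Quantum Circuits\\ with Arbitrary Unital Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

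\begin{document}
\maketitle

\begin{abstract}
We show that expectation values of noisy quantum circuits can be estimated classically in polynomial time, on most inputs, for every fixed single-qubit noise channel that is unital and not unitary. The gates, their connectivity and the depth are arbitrary, idle qubits are noiseless, and the observable may be any bounded, efficiently computable function of all measured bits. This covers pure dephasing, whereas the known polynomial-time algorithms for arbitrary circuits concern depolarizing noise. The proof rests on a general principle: the evolution extends holomorphically in the noise strength to a family of Hilbert--Schmidt contractions on a half-plane, so weak noise can be reached by extrapolating from Monte Carlo simulations at strong noise. As further applications, we treat circuits in which only the non-Clifford gates are noisy, and the infinite-temperature dynamics of Hubbard and transverse-field Ising models with any fixed dephasing rate, in every dimension and for polynomially long times.
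\end{abstract}

\tableofcontents

\section{Introduction}

How much computational power survives a small constant rate of noise depends on how a quantum computer is initialized. Given a supply of clean qubits, all of it survives, by the threshold theorem \cite{AB08}. Many tasks come without such a supply. Examples are the one clean qubit model \cite{KL98} and the computation of transport at infinite temperature, where the input is a random basis state.

To describe this setting, let $\Lambda$ be a noisy circuit on $n$ qubits. It receives a uniformly random string $x\in\{0,1\}^n$, and all qubits are measured at the end, with outcome $y$. For a function $f:\{0,1\}^n\to[-1,1]$, the goal is to approximate
\begin{equation}\label{eq:intro}
\varphi(x)=\E[f(y)\mid x]=\sum_{y}f(y)\,\langle y|\Lambda(\kb xx)|y\rangle
\end{equation}
for most $x$. No randomness is assumed in the circuit itself.

Schuster, Yin, Gao and Yao \cite{SYGY} proved that \emph{depolarizing} noise makes this problem tractable. Their algorithm takes polynomial time if all qubits are noisy at all times and the observable is a sum of polynomially many Pauli strings. It takes quasi-polynomial time for general observables, or if noise accompanies only the gates. Angrisani, Puig, Teng and Holmes \cite{APTH} recently obtained polynomial time for gate-based depolarizing noise as well.

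Depolarizing noise is one of three types of single-qubit noise distinguished in \cite{BGH}. A second type, weak non-unital noise, can be used to reset qubits and therefore permits universal computation on every input. Between the two lies \emph{dephasing}. It leaves all classical reversible computation intact, so the evolved observable need not be close to any short sum of Pauli strings (Example \ref{ex:toffoli}). To our knowledge, no subexponential algorithm for \eqref{eq:intro} was known for general circuits with weak dephasing.

\subsection{Outline and Contributions}

We settle the dephasing case, and with it the case of every unital noise channel. Here is a simplified statement; the full one is Theorem \ref{thm:circuits}.

\begin{theorem}[Informal]\label{thm:intro}
Let $\cN$ be a single-qubit channel that is unital and not unitary, and let $\gamma>0$ be its noise rate. Consider any circuit of $m$ two-qubit gates on $n$ qubits in which $\cN$ acts on both outputs of each gate, and nowhere else. Suppose that $f$ can be evaluated in time $T_f$. Then for every $\eps\in(0,1)$ a randomized classical algorithm returns $\hat\varphi(x)$ with
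\[
\E\big[(\hat\varphi(x)-\varphi(x))^2\big]\le\eps^2
\qquad\text{in expected time}\qquad
(n+m+T_f)\,(2/\eps)^{O(1/\gamma)} .
\]
The expectation is over $x$ and over the random choices of the algorithm.
\end{theorem}

The running time is linear in the size of the circuit. Moreover, $f$ is used only as a black box. It can be a majority vote or the decoder of an error-correcting code, and its Pauli expansion plays no role. One consequence is that the one clean qubit model becomes classically simulable under any fixed non-unitary unital gate noise (Corollary \ref{cor:clean}). Neither unitality nor the average over inputs can be dropped unless $\mathsf{BQP}=\mathsf{BPP}$ (Remark \ref{rmk:necessary}).

The argument has an abstract and a concrete part. In Section \ref{sec:framework} we embed the evolution in a family $\Lambda_s$ indexed by a complex noise strength $s$. Suppose that $\Lambda_s$ contracts the Hilbert--Schmidt norm whenever $\Real s\ge0$. Then the weakly noisy evolution is, up to an error $\eps$, a linear combination of $O(\log(1/\eps))$ strongly noisy ones, with coefficients of size $\poly(1/\eps)$. Theorem \ref{thm:abstract} thereby converts a sampler that works \emph{above} a noise threshold into an estimator that works at \emph{every} positive noise rate, on most inputs.

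Section \ref{sec:circuits} constructs such a family for circuits with unital noise. Section \ref{sec:applications} gives two further applications. Theorem \ref{thm:clifford} allows all Clifford gates to be perfect. Theorem \ref{thm:hamiltonian} treats continuous-time dynamics, including the Hubbard model with interaction $U$ and dephasing rate $\gamma$. There the cost is $\poly(n,t)\,(2/\eps)^{O(1+|U|/\gamma)}$ at time $t$, on any lattice.

\subsection{Existing Results}\label{sec:existing}

\paragraph*{Weak Noise}
Truncated Pauli expansions give efficient algorithms for noisy circuits with random gates \cite{AGLLV,FRDRC}, and in that setting the local noise can be arbitrary \cite{AMRCH}. For fixed circuits and random inputs, the closest results are \cite{SYGY,APTH}, described above; \cite{APTH} also treats continuous time. We take the input model and the elementary Lemma \ref{lem:meansquare} from \cite{SYGY}. The algorithms of \cite{SYGY} are deterministic and accept any state and observable with computable Pauli coefficients. Ours is randomized and, for circuits with general gates, uses product inputs and product measurements. Propagation algorithms for open systems with weak interactions are analysed in \cite{FFFRSS}. For geometrically local circuits with depolarizing noise on all qubits, \cite{NRYZG} gives a polynomial-time sampler beyond a constant depth.

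\paragraph*{Strong Noise}
Above a constant noise threshold, one can often sample from the output for every input. For general circuits this follows from the percolation argument of Aharonov and Ben-Or \cite{AB96,Ah00}. Sufficiently noisy non-Clifford gates are mixtures of Clifford gates \cite{VHP,BCLLSU}. Gonz\'alez-Garc\'ia, Gorshkov, Cirac and Trivedi \cite{GGCT} showed that interacting fermions remain in a mixture of Gaussian states when dephasing exceeds a constant multiple of the on-site interaction. Our three samplers are versions of these three results, and we prove the versions we need. The third uses the familiar simulation of a coupling by measurement and feedback \cite{KTM}. Our contribution is to remove the threshold in each case, for expectation values on most inputs.

\paragraph*{Extrapolation}
Extrapolating in the noise strength is a standard method of error mitigation on quantum hardware \cite{TBG,LB}. It is also used in numerical work to remove artificial dissipation \cite{RKP}. Analytic continuation from an easy regime underlies Barvinok's method \cite{Ba} and the short-time algorithm of \cite{WA}. Lemma \ref{lem:extrapolation} is the classical recovery formula for bounded analytic functions based on Blaschke products \cite{Os}; see \cite{DT} for extrapolation from inexact data. What makes it applicable here is a bound at complex noise strengths that does not depend on the size of the system.

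\subsection{Notation}

On a Hilbert space of dimension $D$ we use the inner product $\langle A,B\rangle=\tr(A^\dagger B)/D$ between operators, with norm $\|\cdot\|_2$. The induced norm of a linear map on operators is $\|\cdot\|_{2\to2}$. A channel is a completely positive, trace-preserving map, and it is unital if it fixes the identity $I$. The Pauli matrices are $I,X,Y,Z$, and $\Delta(A)=(A+ZAZ)/2$ denotes complete dephasing, that is, a measurement of $Z$ whose outcome is forgotten. A subscript indicates the qubit acted on.

Running times count arithmetic operations on real numbers and random draws. In Section \ref{sec:hamiltonian}, exponentiating an anti-Hermitian $d\times d$ matrix is counted as $\poly(d)$ operations. Remark \ref{rmk:precision} addresses inexact sampling.

\section{Extrapolation in the Noise Strength}\label{sec:framework}

\subsection{Problem Formulation}

Let $\Lambda$ be a channel on a Hilbert space of dimension $D$. Fix an orthonormal basis $(|y\rangle)_y$ and a function $f$ with values in $[-1,1]$ that can be evaluated in time $T_f$. Put
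\[
O=\sum_y f(y)\kb yy,\qquad \varphi(\rho)=\tr\big(O\Lambda(\rho)\big).
\]
In particular $\|O\|_2\le1$. The input is a random state $\rho$, whose classical description is given to the algorithm. Following \cite{SYGY}, we assume that for some $c\ge1$
\begin{equation}\label{eq:ensemble}
\E[\rho]\le \frac cD\,I .
\end{equation}
A uniformly random element of an orthonormal basis satisfies \eqref{eq:ensemble} with $c=1$.

We say that an algorithm \emph{estimates $\varphi$ to accuracy $\eps$} if its output $\hat\varphi(\rho)$ satisfies
\[
\E\big[(\hat\varphi(\rho)-\varphi(\rho))^2\big]\le\eps^2,
\]
where the expectation is over $\rho$ and the algorithm. By Markov's inequality, the error then exceeds $\eps/\sqrt\delta$ with probability at most $\delta$.

\subsection{Main Results}

We need a family of maps that connects $\Lambda$ to channels which are easy to simulate.

\begin{assumption}\label{ass:family}
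There are numbers $0<s_0\le S$ and $T\ge1$, and linear maps $\Lambda_s$ with $\Lambda_{s_0}=\Lambda$, such that the following holds.
\begin{enumerate}[label=(\alph*)]
\item\label{it:hol} The map $s\mapsto\Lambda_s$ is holomorphic in a neighbourhood of $\{\Real s\ge0\}$, and $\|\Lambda_s\|_{2\to2}\le1$ whenever $\Real s\ge0$.
\item\label{it:samp} For real $s\in(S,2S]$, the map $\Lambda_s$ is a channel. Given such an $s$ and any possible input $\rho$, a classical algorithm draws $y$ with probability $\langle y|\Lambda_s(\rho)|y\rangle$ and evaluates $f(y)$, in expected time at most $T$.
\end{enumerate}
\end{assumption}

For non-real $s$ the maps $\Lambda_s$ need not be positive. They occur only in the analysis. For an integer $L\ge1$ and $j=1,\dots,L$, define nodes and weights by
\begin{equation}\label{eq:weights}
s_j=S\Big(1+\frac jL\Big),\qquad
a_j=\frac{4s_0s_j}{(s_0+s_j)^2}\prod_{\substack{1\le i\le L\\ i\ne j}}\frac{(s_i-s_0)(s_i+s_j)}{(s_i+s_0)(s_i-s_j)} .
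\end{equation}
The following lemma is proved in Appendix \ref{app:framework}.

\begin{lemma}[Extrapolation]\label{lem:extrapolation}
Let $F$ take values in a finite-dimensional complex normed space. Suppose that $F$ is holomorphic in a neighbourhood of $\{\Real s\ge0\}$ and that $\|F(s)\|\le1$ for $\Real s\ge0$. Then
\[
\Big\|F(s_0)-\sum_{j=1}^La_jF(s_j)\Big\|\le e^{-Ls_0/S}
\qquad\text{and}\qquad
\sum_{j=1}^L|a_j|\le22^L .
\]
\end{lemma}

The estimator is now as follows. For each $j$, draw $M$ independent outcomes $y_{j,1},\dots,y_{j,M}$ from $\Lambda_{s_j}(\rho)$, independently for different $j$, and return
\begin{equation}\label{eq:estimator}
\hat\varphi(\rho)=\sum_{j=1}^L\frac{a_j}M\sum_{l=1}^Mf(y_{j,l}).
\end{equation}
Its bias decays exponentially in $L$, and its variance grows at most exponentially in $L$. Balancing the two gives a polynomial cost. The proof is in Appendix \ref{app:framework}.

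\begin{theorem}[From strong to weak noise]\label{thm:abstract}
Let \eqref{eq:ensemble} and Assumption \ref{ass:family} hold, and let $\eps\in(0,1)$. Choose
\[
L=\Big\lceil\frac S{s_0}\ln\frac{2\sqrt c}\eps\Big\rceil,\qquad M=\Big\lceil\frac{2\cdot22^{2L}}{\eps^2}\Big\rceil .
\]
Then \eqref{eq:estimator} estimates $\varphi$ to accuracy $\eps$. Its expected running time is at most
\[
C\,T\,\big(2\sqrt c/\eps\big)^{9S/s_0},
\]
where $C$ is a universal constant.
\end{theorem}

\begin{remark}[Inexact samplers]\label{rmk:precision}
Suppose that the sampler is only accurate to $\delta$ in total variation. Then the bias changes by at most $2\delta\cdot22^L$, and the variance bound in the proof is unchanged. For fixed $S/s_0$ it therefore suffices to take $\delta$ polynomially small in $\eps/\sqrt c$.
\end{remark}

\section{Circuits with Unital Noise}\label{sec:circuits}

\subsection{The Noise Model}

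Every unital qubit channel has the normal form
\begin{equation}\label{eq:normalform}
\cN=\cU\circ\cP\circ\cV,\qquad \cP(A)=\sum_{P\in\{I,X,Y,Z\}}p_P\,PAP,
\end{equation}
where $\cU,\cV$ are unitary channels and $(p_P)$ is a probability vector \cite{KR}. The $p_P$ are the eigenvalues of the normalized Choi matrix of $\cN$. Composing $\cP$ with a Pauli gate and conjugating it by a Clifford gate can permute them arbitrarily. We may therefore assume that $p_I\ge p_Z\ge\max\{p_X,p_Y\}$, and we take the noise channels to be given in this form.

\begin{definition}
The \emph{noise rate} of $\cN$ is $\gamma(\cN)=2p_Z$.
\end{definition}

Thus $\gamma(\cN)>0$ exactly when $\cN$ is not unitary. The dephasing channel $(1-p)\id+p\Delta$ has rate $p$. The depolarizing channel $A\mapsto(1-p)A+p\tr(A)I/2$ has rate $p/2$.

Fix $k\ge1$ and $\gamma\in(0,1/2]$. A \emph{$\gamma$-noisy circuit} $\Lambda$ on $n$ qubits is a sequence of gates $G_1,\dots,G_m$, each a unital channel on at most $k$ qubits. After each gate, every qubit on which it acts passes through a unital channel of rate at least $\gamma$. These channels may differ from place to place. Noise on idle qubits, on the input or at readout is not required, but it can be included by inserting identity gates.

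The input is a random product state $\rho=\rho_1\otimes\dots\otimes\rho_n$. At the end each qubit is measured in a basis of its own, so $(|y\rangle)_y$ is a product basis.

\begin{example}\label{ex:toffoli}
Apply $r$ Toffoli gates with common target $0$ and control pairs $(1,2),\dots,(2r-1,2r)$, each followed by dephasing. In the Heisenberg picture, $Z_0$ becomes the diagonal operator with entries $(-1)^{x_0+x_1x_2+\dots+x_{2r-1}x_{2r}}$, whatever the dephasing rate. This operator has $4^r$ nonzero Pauli coefficients, all of modulus $2^{-r}$. Every combination of at most $4^r/2$ Pauli strings therefore differs from it by at least $1/\sqrt2$ in $\|\cdot\|_2$.
\end{example}

\subsection{Holomorphic Extension}

If $\gamma(\cN)\ge\gamma$, then $p_I,p_Z\ge\gamma/2$. Hence $\cP=\gamma\Delta+(1-\gamma)\cP'$ for another Pauli channel $\cP'$. We set
\begin{equation}\label{eq:family}
\cP_s=\frac{s\Delta+\cP'}{1+s},\qquad s_0=\frac\gamma{1-\gamma}\in[\gamma,1],
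\end{equation}
so that $\cP_{s_0}=\cP$. Let $\Lambda_s$ be the circuit obtained by replacing each $\cP$ by the corresponding $\cP_s$, with the same $s$ everywhere.

\begin{lemma}\label{lem:contraction}
The family $\Lambda_s$ satisfies Assumption \ref{ass:family} \ref{it:hol}.
\end{lemma}

\begin{proof}
The map $\Lambda_s$ is rational in $s$, with no pole other than $s=-1$. The gates and the channels $\cU,\cV$ are contractions by Lemma \ref{lem:unital}. It remains to consider $\cP_s$, acting on one of the $n$ qubits.

The Pauli strings form an orthonormal basis of eigenvectors of both $\Delta$ and $\cP'$. The eigenvalues of $\Delta$ are $0$ and $1$, and those of $\cP'$ lie in $[-1,1]$. Every eigenvalue of $\cP_s$ thus has the form
\[
\frac{\lambda}{1+s}\qquad\text{or}\qquad\frac{s+\lambda}{1+s},\qquad\lambda\in[-1,1].
\]
For $\Real s\ge0$ we have $|\lambda|\le1\le|1+s|$. We also have $|\Real s+\lambda|\le\Real s+1$, and hence $|s+\lambda|\le|1+s|$. So $\|\cP_s\|_{2\to2}\le1$, and $\Lambda_s$ is a composition of contractions.
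\end{proof}

\subsection{Sampling under Strong Noise}

For large real $s$, most outputs of the gates are measured, and the circuit falls apart into small quantum pieces that exchange only classical bits. The next lemma is a version of the argument in \cite{AB96,Ah00} with linear expected cost. It is proved in Appendix \ref{app:circuits}.

\begin{lemma}\label{lem:percolation}
Let $S=8k^24^k$. For every real $s>S$ and every product state $\rho$, one can sample exactly from the distribution $\langle y|\Lambda_s(\rho)|y\rangle$ in expected time at most $C_k(n+m)$. The constant $C_k$ depends only on $k$.
\end{lemma}

\subsection{Classical Simulation}

\begin{theorem}[Arbitrary unital noise]\label{thm:circuits}
Let $\Lambda$ be a $\gamma$-noisy circuit, and let $\rho$ be a random product state satisfying \eqref{eq:ensemble}. For every $\eps\in(0,1)$, a randomized classical algorithm estimates $\varphi$ to accuracy $\eps$ in expected time at most
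\[
C_k\,(n+m+T_f)\,\big(2\sqrt c/\eps\big)^{72k^24^k/\gamma},
\]
where $C_k$ depends only on $k$.
\end{theorem}

\begin{proof}
Lemmas \ref{lem:contraction} and \ref{lem:percolation} verify Assumption \ref{ass:family} with $S=8k^24^k$, $s_0\ge\gamma$ and $T=C_k(n+m)+T_f$. Apply Theorem \ref{thm:abstract}.
\end{proof}

Taking $k=2$ and $c=1$ gives Theorem \ref{thm:intro}. A Pauli observable corresponds to a parity function $f$, and sums of Pauli strings are handled term by term. A single mixed input is also allowed, provided that it is mixed enough.

\begin{corollary}[Few clean qubits]\label{cor:clean}
Let the input of a $\gamma$-noisy circuit consist of $K$ qubits in the state $|0\rangle$ and $n-K$ maximally mixed qubits. Then $\varphi$ can be estimated to accuracy $\eps$ in expected time
\[
(n+m+T_f)\,\big(2^{K+1}/\eps\big)^{O_k(1/\gamma)} .
\]
For fixed $k$ and $\gamma$ and for $K=O(\log n)$, this is polynomial in $n$, $m$, $T_f$ and $1/\eps$.
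\end{corollary}

\begin{proof}
The input is a product state and satisfies \eqref{eq:ensemble} with $c=2^K$.
\end{proof}

\begin{remark}[Role of the hypotheses]\label{rmk:necessary}
On the fixed input $|0\cdots0\rangle$, the idle qubits form a supply of clean ancillas. For weak noise, the threshold theorem \cite{AB08} then makes the estimation problem $\mathsf{BQP}$-hard, so the average over inputs is needed. Under weak amplitude damping, logarithmically many noisy identity gates reset a qubit to $|0\rangle$ up to an inverse polynomial error. The same hardness then holds for random inputs, so unitality is needed; see also \cite{BGH}. Finally, dephasing of rate $\eps/(km)$ changes the output distribution by at most $\eps$ in total variation. A running time that is also polynomial in $1/\gamma$ would therefore simulate the noiseless one clean qubit model.
\end{remark}

\section{Applications}\label{sec:applications}

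Theorem \ref{thm:abstract} does not depend on how the strongly noisy system is simulated. We now combine it with stabilizer simulation, and then with the simulation of free fermions and of independent spins. In both subsections the final measurement is in the computational basis.

\subsection{Perfect Clifford Gates}

For a Pauli string $P$ of any weight and an angle $\theta$, write
\[
\cR^P_\theta(A)=e^{-i\theta P/2}Ae^{i\theta P/2},\qquad \Delta_P(A)=\tfrac12(A+PAP).
\]
Consider a circuit of $m$ operations. Each is either a noiseless one- or two-qubit Clifford gate, or a noisy rotation
\begin{equation}\label{eq:rotation}
\big((1-\gamma)\id+\gamma\Delta_P\big)\circ\cR^P_\theta ,
\end{equation}
where $P$ and $\theta$ may vary and $\gamma\in(0,1/2]$ is fixed. This includes Clifford$+T$ circuits whose only imperfection is dephasing of the $T$ gates. On clean inputs and for small $\gamma$, such circuits are universal by magic state distillation \cite{BK}. The next theorem is proved in Appendix \ref{app:clifford}.

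\begin{theorem}\label{thm:clifford}
For such a circuit and a random stabilizer state $\rho$ satisfying \eqref{eq:ensemble}, one can estimate $\varphi$ to accuracy $\eps\in(0,1)$ in expected time
\[
O\Big(\big((m+1)\poly(n)+T_f\big)\big(2\sqrt c/\eps\big)^{9/\gamma}\Big).
\]
\end{theorem}

\subsection{Hubbard and Ising Dynamics with Dephasing}\label{sec:hamiltonian}

\subsubsection{Setup}

For $\gamma>0$ and $t\ge0$, let $\Lambda=e^{t\cL}$, where
\[
\cL=-i[H,\cdot]-\gamma\sum_{j=1}^n(\id-\Delta_j),\qquad H=H_0+\sum_{j<l}J_{jl}Z_jZ_l .
\]
The couplings $J_{jl}=J_{lj}$ are real and may have any range. Put $J=\max_j\sum_{l\ne j}|J_{jl}|$. We consider two cases.
\begin{itemize}
\item \textbf{Spins.} The Hamiltonian $H_0$ is a sum of single-qubit terms, and $\rho$ is a random product state. This covers the transverse-field Ising model on any graph.
\item \textbf{Fermions.} There are $n$ modes with annihilation operators $b_j$, and $Z_j=I-2b_j^\dagger b_j$. The Hamiltonian $H_0$ is quadratic in the $b_j$ and $b_j^\dagger$. The computational basis is the occupation basis, and $\rho$ is a random element of it. This covers the Hubbard model on any graph, with $J=|U|/4$. By the Jordan--Wigner transformation it also covers the open XXZ chain.
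\end{itemize}

\subsubsection{Running Time}

The proof of the following theorem is in Appendix \ref{app:hamiltonian}.

\begin{theorem}\label{thm:hamiltonian}
In either case, assume \eqref{eq:ensemble}. Then one can estimate $\varphi$ to accuracy $\eps\in(0,1)$ in expected time
\[
O\Big(\big((1+(\gamma+J)t)\poly(n)+T_f\big)\big(2\sqrt c/\eps\big)^{18\max\{1,\,4J/\gamma\}}\Big).
\]
For fermions with a particle-conserving $H_0$, the same holds within any sector of fixed particle number. In that case $D$ and $I$ in \eqref{eq:ensemble} refer to the sector.
\end{theorem}

The exponent depends neither on the time nor on $H_0$. Diagonal observables are not damped by dephasing, so conserved densities can relax slowly, and the theorem applies throughout this slow regime. For example, draw $x$ uniformly among the configurations with a given particle number, and average $x_j\hat\varphi(\kb xx)$ for $f(y)=y_l$. This approximates the infinite-temperature density correlation between modes $j$ and $l$ at time $t$, at any filling.

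\section{Conclusions}

Any fixed amount of non-unitary unital gate noise makes expectation values of quantum circuits classically computable in polynomial time on most inputs (Theorem \ref{thm:circuits}). The same conclusion holds when only non-Clifford rotations are noisy, and for dephased Hubbard and Ising dynamics. Each proof requires just two facts: a contraction property at complex noise strengths, and a sampler at strong real noise.

The exponents we obtain are large, and we have not optimized them. The algorithm estimates expectation values and does not sample from the full output distribution. We also leave open continuous-time dephasing for general local Hamiltonians, such as the Heisenberg model on the square lattice. There Assumption \ref{ass:family} \ref{it:hol} holds with $s$ equal to the dephasing rate, and what is missing is a sampler for large $s$.

\appendix

\section{Auxiliary Lemmas}

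\begin{lemma}[cf.~{\cite[Lemma 1]{SYGY}}]\label{lem:meansquare}
Under \eqref{eq:ensemble}, every operator $A$ satisfies $\E|\tr(A^\dagger\rho)|^2\le c\|A\|_2^2$.
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality for $A\rho^{1/2}$ and $\rho^{1/2}$ gives $|\tr(A^\dagger\rho)|^2\le\tr(A^\dagger A\rho)$. Take expectations and use \eqref{eq:ensemble}.
\end{proof}

\begin{lemma}\label{lem:unital}
A unital channel $\Psi$, extended by the identity to further qubits, satisfies $\|\Psi\|_{2\to2}\le1$.
\end{lemma}

\begin{proof}
The extension is again a unital channel. The Schwarz inequality for unital completely positive maps gives $\Psi(A)^\dagger\Psi(A)\le\Psi(A^\dagger A)$. Take the trace.
\end{proof}

We also use two standard simulation results.

\begin{lemma}\label{lem:known}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item\label{it:stab} \textup{\cite{AG}} An $n$-qubit stabilizer state can be updated under a one- or two-qubit Clifford gate, or under $e^{-i\pi P/4}$ for a Pauli string $P$, in $\poly(n)$ operations. The same bound holds for sampling a measurement in the computational basis.
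\item\label{it:gauss} \textup{\cite{TD,Br}} The fermionic Gaussian states on $n$ modes include the occupation basis states, and each is determined by a $2n\times2n$ covariance matrix. They remain Gaussian under evolution by a quadratic Hamiltonian, and under conditioning on the outcome of a measurement of $b_j^\dagger b_j$. The outcome probabilities and the new covariance matrix can be computed in $\poly(n)$ operations.
\end{enumerate}
\end{lemma}

\section{Proofs of Section \ref{sec:framework}}\label{app:framework}

\subsection{Proof of Lemma \ref{lem:extrapolation}}

\textbf{Step 1. An error formula.} Define
\[
B(s)=\prod_{j=1}^L\frac{s_j-s}{s_j+s},\qquad Q(s)=\frac{2s_0}{s^2-s_0^2}.
\]
We have $|B|=1$ on the imaginary axis, and $|B(s)|\to1$ as $|s|\to\infty$. In the right half-plane, $FQ/B$ has at most simple poles, at the distinct points $s_0,s_1,\dots,s_L$. It is $O(|s|^{-2})$ at infinity. Apply the residue theorem on large half-discs, where the imaginary axis is traversed downwards. Since $Q$ has residue $1$ at $s_0$, we obtain
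\begin{equation}\label{eq:residue}
\frac{F(s_0)}{B(s_0)}+\sum_{j=1}^L\frac{Q(s_j)}{B'(s_j)}F(s_j)
=\int_{-\infty}^\infty\frac{F(i\tau)}{B(i\tau)}\,\frac{s_0}{\pi(\tau^2+s_0^2)}\,d\tau .
\end{equation}
The last factor of the integrand is a probability density, so the right side has norm at most $1$. Moreover,
\[
B'(s_j)=-\frac1{2s_j}\prod_{i\ne j}\frac{s_i-s_j}{s_i+s_j},
\]
where $i$ ranges over $\{1,\dots,L\}$. Comparison with \eqref{eq:weights} shows that $a_j=-B(s_0)Q(s_j)/B'(s_j)$. Multiplying \eqref{eq:residue} by $B(s_0)>0$ therefore gives
\[
\Big\|F(s_0)-\sum_ja_jF(s_j)\Big\|\le B(s_0).
\]
Since $(1-u)/(1+u)\le e^{-2u}$ for $u\in[0,1]$, and $s_0<s_j\le2S$, we have $B(s_0)\le e^{-Ls_0/S}$.

\textbf{Step 2. The weights.} In \eqref{eq:weights}, the prefactor and the ratios $(s_i-s_0)/(s_i+s_0)$ lie in $[0,1]$. Also $s_i+s_j\le4S$ and $|s_i-s_j|=S|i-j|/L$. Hence
\[
\sum_{j=1}^L|a_j|\le\sum_{j=1}^L\frac{(4L)^{L-1}}{(j-1)!\,(L-j)!}
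=\frac{(8L)^{L-1}}{(L-1)!}=8^{L-1}\frac{L^L}{L!}\le(8e)^L\le22^L .\qquad\qed
\]

\subsection{Proof of Theorem \ref{thm:abstract}}

\textbf{Bias.} Put $R=\Lambda_{s_0}-\sum_ja_j\Lambda_{s_j}$. By Assumption \ref{ass:family} \ref{it:hol}, Lemma \ref{lem:extrapolation} applies to $F(s)=\Lambda_s$ with the norm $\|\cdot\|_{2\to2}$. It gives
\[
\|R\|_{2\to2}\le e^{-Ls_0/S}\le\frac{\eps}{2\sqrt c}.
\]
Let $R^*$ be the adjoint of $R$ with respect to $\langle\cdot,\cdot\rangle$. By Assumption \ref{ass:family} \ref{it:samp},
\[
\varphi(\rho)-\E[\hat\varphi(\rho)\mid\rho]=\tr\big(OR(\rho)\big)=\tr\big((R^*O)^\dagger\rho\big).
\]
By Lemma \ref{lem:meansquare} and $\|O\|_2\le1$, the mean square of this quantity is at most $c\|R\|_{2\to2}^2\le\eps^2/4$.

\textbf{Variance.} Given $\rho$, the samples are independent and $|f|\le1$. The conditional variance of $\hat\varphi(\rho)$ is therefore at most
\[
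\frac1M\sum_ja_j^2\le\frac{22^{2L}}M\le\frac{\eps^2}2 .
\]
Adding the two contributions shows that the mean squared error is at most $\eps^2$.

\textbf{Cost.} Write $\kappa=S/s_0\ge1$ and $\xi=2\sqrt c/\eps\ge2$. From $L\le\kappa\ln\xi+1$ and $2\ln22<6.2$ we get
\[
22^{2L}\le484\,\xi^{6.2\kappa},\qquad L=O(\xi^{0.8\kappa}),\qquad\eps^{-2}\le\xi^{2\kappa}.
\]
The number of samples is thus $LM=O(\xi^{9\kappa})$, and each costs at most $T$ in expectation. The weights take $O(L^2)=O(LM)$ operations. \qed

\section{Proofs of Section \ref{sec:circuits}}\label{app:circuits}

\subsection{Proof of Lemma \ref{lem:percolation}}

\textbf{Step 1. Cutting wires.} A \emph{wire} is a pair $(g,j)$ such that $G_g$ acts on qubit $j$. It starts at $g$, and it ends at the next gate acting on $j$ if there is one. In $\Lambda_s$ it carries a channel $\cU\circ\cP_s\circ\cV$.

Declare each wire \emph{cut}, independently, with probability $s/(1+s)$. Place $\cU\circ\Delta\circ\cV$ on the cut wires and $\cU\circ\cP'\circ\cV$ on the others. By \eqref{eq:family}, $\Lambda_s$ is the average of the resulting circuits. It therefore suffices to draw the cuts and then to sample from the circuit they define.

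Join two gates by an edge for each uncut wire between them, and call the connected components \emph{clusters}. They can be found in time $O(km)$. Write $C(g)$ for the cluster of gate $g$.

\textbf{Step 2. The sampler.} We process the gates in order and store a state that is a tensor product. Its factors are \emph{loose} single qubits, and one \emph{register} for each cluster, stored as a density matrix. We maintain the following invariant. A qubit lies in the register of a cluster $C$ if its most recent wire is uncut and starts at a gate of $C$; otherwise it is loose. Initially all qubits are loose, which is possible because $\rho$ is a product state.

Consider the next gate $G_g$. An uncut wire that ends at $g$ starts in $C(g)$. So each qubit of $G_g$ is either loose or already in the register of $C(g)$. Move the loose ones into this register and apply $G_g$. Then treat each wire starting at $g$ as follows.
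\begin{itemize}
\item If it is uncut, apply $\cU\circ\cP'\circ\cV$ and leave the qubit in the register.
\item If it is cut, apply $\cV$ and sample a measurement of $Z$, with outcome $b\in\{0,1\}$. Condition the register on $b$, remove the qubit from it, and store the qubit as loose in the state $\cU(\kb bb)$.
\end{itemize}
The invariant is preserved. Averaged over $b$, the second operation equals $\cU\circ\Delta\circ\cV$. By induction, the mean of the stored state is the state of the circuit with the given cuts.

After the last gate, sample the final measurement on each factor, one qubit at a time. Outcome probabilities are linear in the state, so the resulting string $y$ has the required distribution.

\textbf{Step 3. Cost.} The register of a cluster $C$ contains only qubits acted on by gates of $C$, hence at most $k|C|$ qubits. Processing $G_g$ therefore takes $O_k(4^{k|C(g)|})$ operations. The final measurement of the register of $C$ takes $O(4^{k|C|})$ operations. The total cost is
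\begin{equation}\label{eq:cost}
O_k\Big(n+\sum_{g=1}^m4^{k|C(g)|}\Big).
\end{equation}
If $|C(g)|\ge r$, then some tree with $r$ vertices, one of them $g$, consists of uncut wires. Every gate meets at most $2k$ wires. Such a tree is determined by its depth-first traversal from $g$, which has $2(r-1)$ steps, so there are at most $(2k)^{2(r-1)}$ of them. Each is uncut with probability $(1+s)^{-(r-1)}$. Since $s>8k^24^k$,
\[
\mathbb P\big(|C(g)|\ge r\big)\le\Big(\frac{4k^2}{1+s}\Big)^{r-1}\le(2\cdot4^k)^{-(r-1)} .
\]
Consequently
\[
\E\big[4^{k|C(g)|}\big]\le\sum_{r\ge1}4^{kr}(2\cdot4^k)^{-(r-1)}=2\cdot4^k,
\]
and \eqref{eq:cost} has expectation $O_k(n+m)$. \qed

\section{Proofs of Section \ref{sec:applications}}

\subsection{Proof of Theorem \ref{thm:clifford}}\label{app:clifford}

Define $\Lambda_s$ by replacing each noisy rotation \eqref{eq:rotation} by
\[
\mathcal T_s=\frac{s\Delta_P+\cR^P_\theta}{1+s}.
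\]
Since $\Delta_P\circ\cR^P_\theta=\Delta_P$, the original circuit is recovered at $s_0=\gamma/(1-\gamma)\in[\gamma,1]$.

\textbf{Contraction.} The space of operators is the orthogonal sum of those that commute with $P$ and those that anticommute with $P$. Both summands are invariant under $\mathcal T_s$. On the first, $\mathcal T_s$ is the identity. On the second, it is the isometry $\cR^P_\theta$ divided by $1+s$. Hence $\|\mathcal T_s\|_{2\to2}\le1$ for $\Real s\ge0$. Clifford gates are isometries, so Assumption \ref{ass:family} \ref{it:hol} holds.

\textbf{Sampling.} Let $s>1$, and put $\alpha=\cos\theta/(1+s)$ and $\beta=\sin\theta/(1+s)$. Then $|\alpha|+|\beta|\le\sqrt2/2<1$. With $u_\pm=\max\{\pm u,0\}$, we claim that
\begin{equation}\label{eq:mixture}
\mathcal T_s=\alpha_+\cR^P_0+\alpha_-\cR^P_\pi+\beta_+\cR^P_{\pi/2}+\beta_-\cR^P_{3\pi/2}
+\frac{1-|\alpha|-|\beta|}2\big(\cR^P_0+\cR^P_\pi\big).
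\end{equation}
Both sides fix every operator that commutes with $P$. If $A$ anticommutes with $P$, then $\cR^P_\theta(A)=\cos\theta\,A-i\sin\theta\,PA$, and both sides send $A$ to $\alpha A-i\beta PA$. This proves the claim.

The right side of \eqref{eq:mixture} is a convex combination of conjugations by powers of $e^{-i\pi P/4}$. We draw one of them independently for each rotation and simulate the resulting circuit by Lemma \ref{lem:known} \ref{it:stab}. This verifies Assumption \ref{ass:family} \ref{it:samp} with $S=1$ and $T=(m+1)\poly(n)+T_f$. Theorem \ref{thm:abstract} gives the result. \qed

\subsection{Proof of Theorem \ref{thm:hamiltonian}}\label{app:hamiltonian}

Define
\[
\mathcal W=\sum_j(\id-\Delta_j),\qquad
\mathcal K=4\sum_{j<l}|J_{jl}|\,(\id-\Delta_j\Delta_l),\qquad
s_0=\frac{\gamma}{\max\{\gamma,4J\}},
\]
and let $\Lambda_s=e^{t\cL_s}$, where
\[
\cL_s=-i[H,\cdot]-(\gamma\mathcal W-s_0\mathcal K)-s\mathcal K .
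\]
Then $\cL_{s_0}=\cL$, and $\Lambda_s$ is entire in $s$.

\textbf{Step 1. Contraction.} The matrix units $\kb xy$ form an orthogonal basis of eigenvectors of $\mathcal W$ and $\mathcal K$. Let $E=\{j:x_j\ne y_j\}$. The corresponding eigenvalue of $\mathcal W$ is $|E|$, and that of $\mathcal K$ is
\[
4\sum_{j<l,\ \{j,l\}\cap E\ne\emptyset}|J_{jl}|\in\big[0,\,4J|E|\big].
\]
Since $4Js_0\le\gamma$, both $\mathcal K$ and $\gamma\mathcal W-s_0\mathcal K$ are positive semidefinite. The map $-i[H,\cdot]$ is anti-Hermitian. For $\Real s\ge0$ it follows that $\Real\langle A,\cL_sA\rangle\le0$ for all $A$. Hence $\|e^{t\cL_s}A\|_2$ is non-increasing in $t$, which is Assumption \ref{ass:family} \ref{it:hol}.

\textbf{Step 2. Couplings from measurement and feedback.} Suppose $J_{jl}\ne0$, and let $\eta$ be its sign. Let $\Phi_{jl}$ be the channel that measures $Z_j$, with outcome $\sigma=\pm1$, and then applies $\exp(-i\pi\eta\sigma Z_l/4)$. We claim that
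\begin{equation}\label{eq:feedback}
2|J_{jl}|\,(\Phi_{jl}+\Phi_{lj}-2\id)=-iJ_{jl}[Z_jZ_l,\cdot]-4|J_{jl}|\,(\id-\Delta_j\Delta_l).
\end{equation}
Each map in \eqref{eq:feedback} multiplies $\kb xy$ by a scalar. Put $z=(-1)^{x_j+x_l}$. There are three cases.
\begin{itemize}
\item If $x$ and $y$ agree at both $j$ and $l$, then both sides give $0$.
\item If they differ at both, then $\Phi_{jl}$, $\Phi_{lj}$ and the commutator give $0$. Both sides give $-4|J_{jl}|$.
\item If they differ at exactly one, say at $l$, then $\Phi_{lj}$ gives $0$ and $\Phi_{jl}$ gives $e^{-i\pi\eta z/2}=-i\eta z$. The commutator $[Z_jZ_l,\cdot]$ gives $2z$. Both sides give $-2iJ_{jl}z-4|J_{jl}|$.
\end{itemize}

\textbf{Step 3. Sampling.} Take $S=2$ and $s\in(2,4]$, so that $s-s_0-1>0$. By \eqref{eq:feedback},
\begin{align*}
\cL_s={}&-i[H_0,\cdot]+\gamma\sum_j(\Delta_j-\id)+\sum_{j\ne l}2|J_{jl}|\,(\Phi_{jl}-\id)\\
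&+4(s-s_0-1)\sum_{j<l}|J_{jl}|\,(\Delta_j\Delta_l-\id).
\end{align*}
This has the form $-i[H_0,\cdot]+\sum_\nu r_\nu(\Psi_\nu-\id)$, with channels $\Psi_\nu$ and rates $r_\nu\ge0$. The total rate is
\[
r=\gamma n+4(s-s_0)\sum_{j<l}|J_{jl}|\le(\gamma+8J)n .
\]
Expand $e^{t\cL_s}$ in its Dyson series around $-i[H_0,\cdot]-r\id$. The series shows that $e^{t\cL_s}$ is the mean of the following random evolution. The system evolves under $H_0$, and at the times of a Poisson process of rate $r$ it undergoes the channel $\Psi_\nu$ with probability $r_\nu/r$. In particular, $\Lambda_s$ is a channel.

Every $\Psi_\nu$ consists of at most two single-site $Z$ measurements and at most one single-site $Z$ rotation. We sample the measurement outcomes as they occur. For spins, the conditional state stays a product state. For fermions, a $Z$ rotation is generated by a quadratic Hamiltonian, so the conditional state stays Gaussian and Lemma \ref{lem:known} \ref{it:gauss} applies. In both cases each jump, each interval of free evolution and the final measurement take $\poly(n)$ operations. The expected number of jumps is $rt$.

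This verifies Assumption \ref{ass:family} \ref{it:samp} with $T=(1+(\gamma+J)t)\poly(n)+T_f$. Since $9S/s_0=18\max\{1,4J/\gamma\}$, Theorem \ref{thm:abstract} yields the stated bound.

\textbf{Step 4. Fixed particle number.} Suppose that $H_0$ conserves the particle number. Then $[H,\cdot]$, the $\Delta_j$ and the $\Phi_{jl}$ all map the operators supported on a given sector to themselves. Steps 1--3 therefore apply to the restricted maps, and we use Theorem \ref{thm:abstract} with the sector as the Hilbert space. \qed

\end{document}
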